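\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ddyn}{\mathcal{D}^{\mathrm{dyn}}_{x,\xi}}
\newcommand{\Dstat}{\mathcal{D}^{\mathrm{stat}}_{x,\xi}}
\newcommand{\dmax}{d_{\mathrm{max}}}
\newcommand{\TV}{{\scriptscriptstyle\mathrm{TV}}}
\newcommand{\oP}{o_{\scriptscriptstyle\mathbb{P}}}

\title{A short proof of the link between the mixing times\\
of random walks on static and dynamic random graphs}
\author{Claude}
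\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a non-backtracking random walk on a configuration model whose edges are rewired while the walk moves. Avena, G\"ulda\c{s}, van der Hofstad, den Hollander and Nagy showed that, under general conditions, its distance to equilibrium is asymptotically a product of two factors: the same distance without rewiring, and the probability that no rewired edge has been crossed. We give a short proof of this theorem. It uses a telescoping sum and a birthday estimate for static walks, and needs neither a coupling nor an exploration of the dynamic graph. It yields an explicit error bound for every starting state. We also show by example that the conditions on the dynamics cannot be averaged over the starting state.

\medskip\noindent
{\small\emph{Key words.} Configuration model, random rewiring, non-backtracking random walk, mixing time.\\
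\emph{MSC2020.} 05C81, 60J10, 60K37.}
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Target.}
Let a non-backtracking random walk start from a half-edge $x$ of a random graph $\xi$, and let the graph be rewired over time without changing its degrees. The main theorem of Avena, G\"ulda\c{s}, van der Hofstad, den Hollander and Nagy \cite{AGHHN} states that, on logarithmic time scales,
\begin{equation}
\label{link}
\Ddyn(t)=\PP_{x,\xi}(\tau>t)\,\Dstat(t)+\oP(1).
\end{equation}
Here $\Ddyn(t)$ and $\Dstat(t)$ are the total variation distances to equilibrium with and without rewiring, and $\tau$ is the time of the first step across a rewired edge. Our aim is a short and self-contained proof of \eqref{link}.

\paragraph{Innovative aspects.}
The proof in \cite{AGHHN} couples the walk, step by step, to a walk with uniform jumps. It maintains a set of active half-edges, and bounds four kinds of failure while exploring the graph along the coupled pair. We keep the comparison with uniform jumps, and replace the rest by two observations.
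\begin{itemize}
\item
A step across a rewired edge is a step in the \emph{initial} graph, taken from a different half-edge. In these coordinates, the vertices that must be distinct for the walk with jumps are exactly those visited by a family of independent static walks. Self-avoidance becomes a birthday problem on a static graph.
\item
The distance between two laws on paths is a telescoping sum of losses of \emph{overlap}, and each loss can be charged to either law. Consequently, self-avoidance never has to be proved for the dynamic walk.
\end{itemize}
The starting state stays fixed throughout the comparison. The configuration model enters only once, to bound the probability that a static walk closes a loop.

\subsection{Model and notation}

Let $V$ be a set of $n$ vertices. Vertex $v$ carries $\deg(v)$ \emph{half-edges}, and $\dmax=\max_v\deg(v)$. The set $H$ of all half-edges has even size, and $v(y)$ is the vertex of $y\in H$. Distinct half-edges $y,z$ at the same vertex are \emph{siblings}, written $y\sim z$, and $\deg_H(y)=\deg(v(y))-1$ is the number of siblings of $y$. A \emph{configuration} is an involution $\xi$ of $H$ without fixed points, and its \emph{edges} are the pairs $\{y,\xi(y)\}$. A uniformly chosen configuration is the \emph{configuration model} \cite{Bol}. We write $U_H$ for the uniform law on $H$, and $\mu$ for the uniform law on pairs $(x,\xi)$ consisting of a half-edge and a configuration.

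The position of the walk at time $s$ is $X_s\in H$, the configuration is $C_s$, and $\PP_{x,\xi}$ is the law of the process with $(X_0,C_0)=(x,\xi)$. At time $s\geq1$ a set $R_s$ of half-edges is rewired, after which the walk makes a step (see Section~\ref{sec:model}). With $P_\xi$ the transition matrix of the walk on the fixed configuration $\xi$, put
\begin{equation}
\Ddyn(t)=\|\PP_{x,\xi}(X_t\in\cdot)-U_H\|_\TV,
\qquad
\Dstat(t)=\|P_\xi^t(x,\cdot)-U_H\|_\TV,
\end{equation}
where, for probability measures $\nu,\nu'$ on a finite set,
\begin{equation}
\label{tv}
\|\nu-\nu'\|_\TV=\tfrac12\sum_z|\nu(z)-\nu'(z)|=1-\sum_z\min\{\nu(z),\nu'(z)\}.
\end{equation}

\begin{definition}[Typical starting states]
A property of $(x,\xi)$ holds \emph{with high probability} (whp) when its $\mu$-probability tends to $1$ as $n\to\infty$. We write $\oP(1)$ for a function of $(x,\xi)$ that tends to $0$ in $\mu$-probability.
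\end{definition}

\begin{definition}[Marks and stopping time]
The \emph{mark} $I_s$ equals $1$ when $X_{s-1}\in R_1\cup\dots\cup R_s$, and $0$ otherwise. We set $\tau=\min\{s\geq1\colon I_s=1\}$.
\end{definition}

\subsection{Mixing for general rewiring mechanisms}

The following is the theorem of \cite[Section 1.2]{AGHHN}.

\begin{theorem}[Link between static and dynamic mixing]
\label{thm:main}
Let $t=O(\log n)$, and assume Conditions~\ref{cond:deg} and~\ref{cond:dyn} below. Then, whp in $x$ and $\xi$,
\begin{equation}
\Ddyn(t)=\PP_{x,\xi}(\tau>t)\,\Dstat(t)+\oP(1).
\end{equation}
\end{theorem}

\noindent
Condition~\ref{cond:deg} restricts the degrees. Condition~\ref{cond:dyn} concerns a walk whose past is self-avoiding. It requires that the next mark depends on the past essentially only through the earlier marks, and that a rewired edge leads to an almost uniform half-edge. We obtain the theorem from an explicit inequality, Proposition~\ref{prop:bound} below.

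\subsection{Discussion}
\label{sec:disc}

{\bf 1.}
In \cite{AGHHN} the conditions on the dynamics are written with a symbol $\PP$ that carries no starting state. They are used there to control a coupling of laws with a fixed starting state, and accordingly we state them for $\PP_{x,\xi}$. This reading is forced. If $\PP$ is taken to be the $\mu$-average of $\PP_{x,\xi}$, then the conditions do not imply \eqref{link}, as we show in Appendix~\ref{app}.

\medskip\noindent
{\bf 2.}
Proposition~\ref{prop:bound} only needs the \emph{absolute} one-step errors to be small on average along the walk. This is useful for the near-to-global rewiring of \cite[Section 4.3]{AGHHN}, where a rare short-cut raises the probability of a mark. The excess is non-negative, so a bound on its mean is also a bound on its mean absolute value. We do not repeat the analysis of specific mechanisms here.

\medskip\noindent
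{\bf 3.}
It is suggested in \cite[Section 1.4]{AGHHN} that \eqref{link} may extend to other initial graphs. Our proof confirms this. Theorem~\ref{thm:main} remains true, with $x$ uniform and independent of $\xi$, for any law of $\xi$ under which the loop probability $g_\xi$ of Section~\ref{sec:birthday} satisfies $t\,\EE[U_H(g_\xi)]\to0$. This includes all graphs of girth larger than $t$, for which $g_\xi=0$.

\subsection{Previous work}

The stopping time $\tau$ was introduced by Avena, G\"ulda\c{s}, van der Hofstad and den Hollander \cite{AGHH18}, for a dynamics that rewires uniformly chosen edges. In \cite{AGHH19} they combined it with the static cut-off of Ben-Hamou and Salez \cite{BHS} to obtain a trichotomy of mixing profiles. General rewiring rules were treated by G\"ulda\c{s} \cite[Chapter 4]{Gul} and in \cite{AGHHN}.

Our argument is closest to \cite{AGHH19,AGHHN}. The walk with uniform jumps at times drawn in advance comes from \cite{AGHH19}, where its path probabilities are compared with those of one specific dynamics, after self-avoidance has been established for both walks. The technique of revealing the pairing along a walk is also used in both papers. For jumps at independent Bernoulli times, the exact product formula appears in the work of Caputo and Quattropani \cite{CQ} on PageRank. Lemma~\ref{lem:overlap} below is a variant of the standard chain rule for total variation distance (see e.g.\ \cite[Lemma 3.1]{BC}). Charging exceptional paths to the idealised law is familiar from Patarin's H-coefficient technique \cite{Pat,CS}. We rely on no result from any of these papers.

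\subsection{Outline}

Section~\ref{sec:model} defines the process and rewrites its steps in terms of the initial graph. Section~\ref{sec:proof} states the conditions and proves Theorem~\ref{thm:main}. Appendix~\ref{app} contains the example announced in Section~\ref{sec:disc}, and is not needed for the proof.

\section{Random graph dynamics and random walk}
\label{sec:model}

Section~\ref{sec:dyn} describes the evolution. Section~\ref{sec:hist} describes the part of it that we record.

\subsection{Joint process}
\label{sec:dyn}

Assume that all degrees are at least $2$. For a configuration $\xi$, let
\begin{equation}
P_\xi(y,z)=\frac{\mathbf{1}\{z\sim\xi(y)\}}{\deg_H(z)},\qquad y,z\in H.
\end{equation}
A Markov chain with this transition matrix is called a \emph{static walk} on $\xi$. Each $z$ can be reached from exactly $\deg_H(z)$ half-edges, so $U_HP_\xi=U_H$.

At time $s\geq1$, first a set $R_s\subseteq H$ and a configuration $C_s$ are drawn such that $C_s=C_{s-1}$ outside $R_s$. The rule for doing so is arbitrary, and may depend on the entire past. Then, given everything drawn so far, $X_s$ is drawn from $P_{C_s}(X_{s-1},\cdot)$.

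\subsection{Histories}
\label{sec:hist}

Fix the starting state $(x,\xi)$, and define
\begin{equation}
A_s=\xi\big(C_s(X_{s-1})\big).
\end{equation}
A static walk on $\xi$ would have to leave from $A_s$ in order to arrive where the dynamic walk arrives. Indeed, $\xi(A_s)=C_s(X_{s-1})$, and a half-edge that was never rewired still has its initial partner. Hence
\begin{equation}
\label{step}
\begin{gathered}
A_s=X_{s-1}\text{ whenever }I_s=0,\\
X_s\text{ has law }P_\xi(A_s,\cdot)\text{ given the past and }(I_s,A_s).
\end{gathered}
\end{equation}
The \emph{history} at time $s$ is the word $W_s=((I_r,A_r,X_r))_{1\leq r\leq s}$ over the alphabet $\{0,1\}\times H\times H$, with $W_0$ the empty word. For a word $w$ of length $|w|=s$, we abbreviate $\PP_{x,\xi}(w)=\PP_{x,\xi}(W_s=w)$.

\begin{definition}[Regular histories]
\label{def:reg}
Fix a set $G\subseteq H$. Let $w=((i_r,a_r,x_r))_{1\leq r\leq s}$ and $x_0=x$. Call $w$ \emph{self-avoiding} when there is no repetition in the combined list
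\begin{equation}
\label{list}
v(x_r)\quad(0\leq r\leq s),
\qquad
v(a_r),\ v(\xi(x_{r-1}))\quad(1\leq r\leq s,\ i_r=1).
\end{equation}
Call $w$ \emph{good} when $x_0,\dots,x_s\in G$, and \emph{bad} otherwise. Call $w$ \emph{regular} when it is self-avoiding and good. Each of these three properties passes from a word to its prefixes.
\end{definition}

\begin{remark}[Relation to dynamic self-avoidance]
Given $(x,\xi)$, the events $\{W_s=w\}$ with $w$ self-avoiding are the events $\mathsf{DSA}$ of \cite[Section 3.1]{AGHHN}. In the notation used there, $T=\{t_1<t_2<\cdots\}$ is the set of $r$ with $i_r=1$, and $\bar x_r=\xi(x_r)$, $\tilde x_j=a_{t_j}$, $\hat x_j=\xi(a_{t_j})$.
\end{remark}

\section{Proof of the main theorem}
\label{sec:proof}

Section~\ref{sec:cond} states the conditions. Section~\ref{sec:ref} defines a reference law for which \eqref{link} is exact. Section~\ref{sec:overlap} compares it with the true law, Section~\ref{sec:birthday} shows that it produces self-avoiding histories, and Section~\ref{sec:end} concludes.

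\subsection{Regularity conditions}
\label{sec:cond}

\begin{condition}[Regularity of degrees]
\label{cond:deg}
As $n\to\infty$:
\begin{itemize}
\item[(R1)] $|H|=\Theta(n)$.
\item[(R2)] $\dmax=o(n/(\log n)^2)$.
\item[(R3)] All degrees are at least $2$.
\end{itemize}
\end{condition}

For a word $w$ of length $s-1$ with $\PP_{x,\xi}(w)>0$, put
\begin{equation}
\begin{aligned}
p(w)&=\PP_{x,\xi}(I_s=1\mid W_{s-1}=w),\\
u(w)&=\big\|\PP_{x,\xi}\big(C_s(X_{s-1})\in\cdot\mid W_{s-1}=w,\,I_s=1\big)-U_H\big\|_\TV,
\end{aligned}
\end{equation}
with $u(w)=0$ when $p(w)=0$. Since $\xi$ is a bijection, $u(w)$ does not change when $C_s(X_{s-1})$ is replaced by $A_s$.

\begin{condition}[Regularity of graph dynamics]
\label{cond:dyn}
The set $G$ can be chosen such that, for every $t=O(\log n)$, the following hold whp in $x$ and $\xi$ for some $\varepsilon_n=o(1/\log n)$. Below, $w$ and $w'$ range over the regular words of length less than $t$ that have positive probability.
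\begin{itemize}
\item[(D1)] $|p(w)-p(w')|\leq\varepsilon_n$ whenever $w$ and $w'$ have the same sequence of marks.
\item[(D2)] $u(w)\leq\varepsilon_n$.
\item[(D3)] $\PP_{x,\xi}(W_{t-1}\text{ is bad})=\oP(1)$.
\end{itemize}
\end{condition}

\noindent
The two options offered in \cite{AGHHN} are $G=H$, for which (D3) is void, and $G=\{y\colon\deg_H(y)\leq(\log n)^{2+\varepsilon}\}$, for which (D3) is assumed there with the stronger bound $o(1/\log n)$. Note that (D1) only compares histories with the same starting state.

\subsection{Reference law}
\label{sec:ref}

Fix $(x,\xi)$ and $t\geq1$, and write $\PP$ for the law of $W_t$ under $\PP_{x,\xi}$. Let $q$ be any function from finite sequences of marks to $[0,1]$; it may depend on $(x,\xi)$. We write $q(w)$ for its value at the marks of $w$. Define a second law $\QQ$ for $W_t$ in two stages:
\begin{enumerate}
\item
Draw $I_1,\dots,I_t$ in turn, with $I_s=1$ having probability $q(I_1,\dots,I_{s-1})$.
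\item
Set $X_0=x$. For $s=1,\dots,t$, using fresh randomness, take $A_s=X_{s-1}$ if $I_s=0$ and draw $A_s$ from $U_H$ if $I_s=1$. Then draw $X_s$ from $P_\xi(A_s,\cdot)$.
\end{enumerate}
Given the marks, $X_t$ has law $P_\xi^t(x,\cdot)$ if they all vanish, and law $U_H$ otherwise, because $U_HP_\xi=U_H$. Therefore
\begin{equation}
\label{exact}
\QQ(X_t\in\cdot)-U_H=\QQ(\tau>t)\,\big[P_\xi^t(x,\cdot)-U_H\big].
\end{equation}

Let $\PP(\cdot\mid w)$ and $\QQ(\cdot\mid w)$ be the conditional laws of the letter that follows $w$. By \eqref{step}, they differ in only two respects: the probability of mark $1$, which is $p(w)$ or $q(w)$, and the law of $A_s$ given mark $1$. Changing first the latter and then the former, we get
\begin{equation}
\label{onestep}
\|\PP(\cdot\mid w)-\QQ(\cdot\mid w)\|_\TV\leq p(w)u(w)+|p(w)-q(w)|.
\end{equation}
The accumulated error is
\begin{equation}
\label{Delta}
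\Delta=\sum_{\substack{w\text{ regular}\\ |w|<t,\ \PP(w)>0}}\PP(w)\,\big[p(w)u(w)+|p(w)-q(w)|\big].
\end{equation}

\subsection{Overlap of the two laws}
\label{sec:overlap}

\begin{lemma}[Overlap estimate]
\label{lem:overlap}
For every $(x,\xi)$ and every $q$,
\begin{equation}
\|\PP-\QQ\|_\TV\leq\Delta+\PP(W_{t-1}\text{ is bad})+\QQ(W_{t-1}\text{ is not self-avoiding}).
\end{equation}
\end{lemma}

\begin{proof}
Let $m(w)=\min\{\PP(w),\QQ(w)\}$. For $|w|<t$, let
\begin{equation}
\lambda(w)=m(w)-\sum_z m(wz)
\end{equation}
be the overlap lost at $w$, where $z$ runs over all letters. By telescoping and \eqref{tv},
\begin{equation}
\label{telescope}
\sum_{|w|<t}\lambda(w)=1-\sum_{|w|=t}m(w)=\|\PP-\QQ\|_\TV.
\end{equation}

Suppose that $w$ is regular. If $m(w)=0$, then $\lambda(w)=0$. Otherwise $m(wz)\geq m(w)\min\{\PP(z\mid w),\QQ(z\mid w)\}$, so that
\begin{equation}
\lambda(w)\leq\PP(w)\,\|\PP(\cdot\mid w)-\QQ(\cdot\mid w)\|_\TV.
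\end{equation}
By \eqref{onestep}, the regular words contribute at most $\Delta$ to \eqref{telescope}.

Group the remaining words by their shortest irregular prefix $w$. The group of $w$ consists of $w$ and all its extensions of length less than $t$. By telescoping again, it contributes at most $m(w)$. Use $m(w)\leq\PP(w)$ if $w$ is bad, and $m(w)\leq\QQ(w)$ otherwise, in which case $w$ is not self-avoiding. Different groups correspond to disjoint events, so these bounds add up to at most the last two terms in the claim.
\end{proof}

\subsection{Self-avoidance under the reference law}
\label{sec:birthday}

Say that a static walk $(Z_j)_{j\geq0}$ \emph{starts with a loop} when, for some $1\leq j\leq t$, the vertices $v(Z_0),\dots,v(Z_{j-1})$ are distinct and $v(Z_j)=v(Z_0)$. Let $g_\xi(y)$ be the probability of this event when $Z_0=y$, and let $U_H(g_\xi)$ be the average of $g_\xi$ over $H$. Put
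\begin{equation}
\label{beta}
\beta(x,\xi)=\frac{9t^2\dmax}{2|H|}+\sum_{i=0}^{t-1}(P_\xi^ig_\xi)(x)+3t\,U_H(g_\xi).
\end{equation}

\begin{lemma}[Birthday estimate]
\label{lem:birthday}
For every $(x,\xi)$ and every $q$,
\begin{equation}
\QQ(W_{t-1}\text{ is not self-avoiding})\leq\beta(x,\xi).
\end{equation}
Moreover, $\EE_\mu[\beta]\leq13\,t^2\dmax/|H|$ when $4t\leq|H|$.
\end{lemma}

\begin{proof}
Condition on the marks. Let $t_1<\dots<t_k$ be the times $s<t$ with $I_s=1$, and put $t_{k+1}=t$. Under $\QQ$, the strings
\begin{equation}
(X_0,\dots,X_{t_1-1}),\qquad(A_{t_j},X_{t_j},\dots,X_{t_{j+1}-1})\quad(1\leq j\leq k)
\end{equation}
are independent static walks. The first starts from $x$ and the others start from $U_H$. Prolong each of them except the last by one more static step. The extra step from $X_{t_j-1}$ ends at the vertex $v(\xi(X_{t_j-1}))$. Hence \emph{the vertices visited by these walks are exactly the list \eqref{list} for $W_{t-1}$}. Each walk makes fewer than $t$ steps, and together they have $t+2k\leq3t$ positions.

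Of two positions on different walks, at least one has law $U_H$ and is independent of the other. They share a vertex with probability at most $\dmax/|H|$. Summing over pairs gives the first term in \eqref{beta}. If a single walk repeats a vertex, then a repetition with the smallest time gap is a loop that starts at one of its positions. The positions of the first walk have laws $P_\xi^i(x,\cdot)$ with distinct $i<t$, and all other positions have law $U_H$. The Markov property and a union bound give the other two terms in \eqref{beta}.

To bound the mean, fix $y\in H$ and reveal a uniform $\xi$ along a static walk from $y$. Suppose that $v(Z_0),\dots,v(Z_{j-1})$ are distinct. Then $j-1$ edges have been revealed. None of them contains $Z_{j-1}$, because the walk does not backtrack. So $\xi(Z_{j-1})$ is uniform among $|H|-2j+1\geq|H|/2$ half-edges, of which at most $\dmax$ lie at $v(y)$. Summing over $j\leq t$, we find $\EE_\mu[g_\xi(y)]\leq2t\dmax/|H|$. Since $x$ is uniform and $U_HP_\xi=U_H$,
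\begin{equation}
\EE_\mu[\beta]=\frac{9t^2\dmax}{2|H|}+4t\,\EE_\mu[U_H(g_\xi)]\leq\frac{13\,t^2\dmax}{|H|}.
\end{equation}
This is the second claim.
\end{proof}

\subsection{Link between dynamic and static}
\label{sec:end}

\begin{proposition}[Error bound for a fixed starting state]
\label{prop:bound}
Suppose that all degrees are at least $2$. For every $(x,\xi)$, every $t\geq1$ and every choice of $G$ and $q$,
\begin{equation}
\label{bound}
\big|\Ddyn(t)-\PP_{x,\xi}(\tau>t)\,\Dstat(t)\big|
\leq2\big[\Delta+\PP_{x,\xi}(W_{t-1}\text{ is bad})+\beta(x,\xi)\big].
\end{equation}
\end{proposition}

\begin{proof}
Both $X_t$ and the event $\{\tau>t\}$ are determined by $W_t$. By \eqref{exact}, $\Ddyn(t)$ is therefore within $\|\PP-\QQ\|_\TV$ of $\QQ(\tau>t)\,\Dstat(t)$. Replacing $\QQ(\tau>t)$ by $\PP(\tau>t)$ costs at most the same amount. Now apply Lemmas~\ref{lem:overlap} and~\ref{lem:birthday}.
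\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $t=0$ is trivial. For each sequence of marks, let $q$ be the value of $p$ at some regular word of positive probability with these marks, and let it be $0$ if there is no such word. The words of a given length have total probability $1$, so (D1) and (D2) give $\Delta\leq2t\varepsilon_n=o(1)$ whp. The second term on the right of \eqref{bound} is $\oP(1)$ by (D3). The third is $\oP(1)$ by Lemma~\ref{lem:birthday} and Markov's inequality, because $t^2\dmax/|H|\to0$ by (R1) and (R2).
\end{proof}

\appendix

\section{Conditions averaged over the starting state}
\label{app}

Let $\bar\PP=\sum_{x,\xi}\mu(x,\xi)\,\PP_{x,\xi}$. By the \emph{averaged} conditions we mean (D1)--(D3) for $\bar\PP$, where the conditioning at time $s$ is on an event $\mathsf{DSA}$ of \cite{AGHHN}. Such an event specifies $X_0,\dots,X_{s-1}$, the marks before time $s$, the half-edges $C_r(X_{r-1})$ with $r<s$ and $I_r=1$, and the partners in $C_0$ of all these half-edges. The example below is a variant of the local-to-$F$ dynamics in \cite[Section 1.4]{AGHHN}, in which the walk arrives at the partner of the selected element of $F$.

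\begin{proposition}[The averaged conditions do not suffice]
Let $n$ be even and let all degrees be $3$. There is a Markovian dynamics that satisfies the averaged conditions and for which, for every $(x,\xi)$,
\begin{equation}
\PP_{x,\xi}(\tau>1)=0,\qquad\Ddyn(1)\geq1-O(n^{-1/2}).
\end{equation}
\end{proposition}

\begin{proof}
Fix $F\subseteq H$ with $|F|=\lceil\sqrt n\,\rceil$. At time $s$, draw $f_s$ uniformly from $F$ and let $X_{s-1}$ and $f_s$ exchange partners. Formally, $C_s=\sigma_s\circ C_{s-1}\circ\sigma_s$, where $\sigma_s$ transposes $X_{s-1}$ and $f_s$, and $R_s$ consists of these two half-edges and their partners in $C_{s-1}$. All marks equal $1$, so $\tau=1$. Given $(x,\xi)$, the configuration $C_1$ is determined by $f_1$. Hence $X_1$ takes at most $2|F|$ values, and $\Ddyn(1)\geq1-2|F|/(3n)$.

The averaged (D1) is trivial, and so is (D3) with $G=H$. For (D2), condition on an event $D$ of the type described above. Let $E$ be the set of half-edges that it specifies. Then $E$ is a union of edges of $C_0$, and $|E|\leq4s$.

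We claim that, on $D$ and for $r<s$, we have $f_r\in E$ and $C_r=C_0$ outside $E$. Indeed, suppose that $C_{r-1}=C_0$ outside $E$. If $f_r\notin E$, then $C_r(X_{r-1})=C_{r-1}(f_r)\notin E$, which contradicts the definition of $E$. So $f_r\in E$, the transposition $\sigma_r$ acts within $E$, and the claim follows by induction.

Consequently, changing the initial pairing of $H\setminus E$, while keeping all other random choices, preserves $D$. Given $D$, the restriction of $C_{s-1}$ to $H\setminus E$ is thus a uniform pairing. With probability at least $1-4s/|F|$ we have $f_s\notin E$, and then $C_s(X_{s-1})=C_{s-1}(f_s)$ is uniform on $H\setminus(E\cup\{f_s\})$. Hence
\begin{equation}
\big\|\bar\PP\big(C_s(X_{s-1})\in\cdot\mid D\big)-U_H\big\|_\TV\leq\frac{4s}{|F|}+\frac{4s+1}{|H|},
\end{equation}
which is $o(1/\log n)$ for $s=O(\log n)$.
\end{proof}

\end{document}
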